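\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\N{\mathbb N}
\newcommand\EGL{E_{\mathrm{GL}}}
\newcommand\D{\mathcal D}
\newcommand\K{\mathcal K}
\newcommand\e{\varepsilon}
\newcommand\ls{\lesssim}
\newcommand\gs{\gtrsim}
\newcommand\av[1]{\langle #1\rangle}
\newcommand\gf{g_{\mathrm f}}
\newcommand\gb{g_{\mathrm b}}
\newcommand\gp{g_{\mathrm p}}
\newcommand\dirac{\boldsymbol\delta}
\newcommand\one{\mathbf 1}
\newcommand\hk{\hat k}
\DeclareMathOperator\dist{dist}
\DeclareMathOperator\Div{div}
\DeclareMathOperator\curl{curl}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\begin{document}
\title[A scaling law for all type-I slabs]{The ground state energy of a type-I superconducting slab:\\ a scaling law for all parameters}
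\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Ginzburg--Landau energy of a horizontally periodic superconducting slab in a perpendicular field. We find the order of magnitude of its infimum, after subtraction of the bulk term, for every Ginzburg--Landau parameter $0<\kappa\le1/\sqrt2$, every thickness, every period and every applied field compatible with flux quantization. All constants are universal. The law contains the two branching regimes found by Conti, Otto and Serfaty for thick samples in weak fields. It also covers thin films, fields close to the critical one, small periods, and the disappearance of the wall energy at $\kappa=1/\sqrt2$. The lower bounds make no assumption on the pattern. The upper bounds for thick samples use configurations whose horizontal sections solve the self-dual vortex equations.
\end{abstract}
\maketitle

\section{Introduction}

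A superconductor keeps a weak magnetic field out of its interior. A wide plate perpendicular to the field cannot do so, because the flux has no way around it, and one may ask in which form the flux passes through. For a thick plate of a type-I material, Landau \cite{Lan} predicted normal domains which are coarse in the interior and branch towards the faces. A thin film of the same material is instead crossed by quantized vortices \cite{Tin,Pea}, which at intermediate thickness may carry several flux quanta \cite{Las} (see also the computations in \cite{SG}). Domains also give way to vortices at the border between type I and type II, where the wall between the phases costs no energy \cite{Bog,Luk}. This paper gives one scaling law for the energy which covers all these situations.

The state of the sample is described by a complex order parameter $u$ and a vector potential $A$. With $Q_L:=(0,L)^2$, $\nabla_A:=\nabla-iA$, and the penetration depth as unit of length, the energy is
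\begin{equation*}
\EGL[u,A]:=\int_{Q_L\times(0,T)}\Big[|\nabla_Au|^2+\frac{\kappa^2}2(1-|u|^2)^2\Big]dx+\int_{Q_L\times\R}|\nabla\times A-be_3|^2dx .
\end{equation*}
Here $b>0$ is the applied field. Type-I materials have $\kappa<1/\sqrt2$, and their critical field is $\kappa/\sqrt2$. As in \cite{COS}, a pair $(u,A)\in H^1_{\rm loc}$ is \emph{admissible} if it has finite energy and is gauge-periodic, meaning that its translates by $L\Z^2\times\{0\}$ are gauge-equivalent to it. Unless $u=0$, this forces $bL^2\in2\pi\Z$.

The mathematical study of this geometry began with a sharp-interface model. Its scaling regimes were identified by Choksi, Kohn and Otto \cite{CKO} and confirmed by lower bounds in \cite{CCKO}. For $\EGL$ itself, Conti, Otto and Serfaty \cite{COS} proved that
\begin{equation}\label{eq:COS}
\inf\EGL-(\sqrt2\kappa b-b^2)L^2T\sim L^2\min\{b\kappa^{3/7}T^{3/7},\,b^{2/3}\kappa^{2/3}T^{1/3}\}
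\end{equation}
if $8b\le\kappa\le1/2$, $\kappa T\ge1$, $bL^2\in2\pi\Z$ and $L$ is large enough. Later work has gone deeper into this part of the phase diagram. A branched transport functional was derived as a $\Gamma$-limit in \cite{CGOS}, and the dimension of the flux on the faces was studied for reduced models of that kind in \cite{DGR,LY}. To our knowledge, \eqref{eq:COS} has remained the most general published scaling law for $\EGL$ in this setting.

We remove the restrictions on $\kappa$, $b$, $T$ and $L$. It is convenient to measure lengths in units of the coherence length, and the field in units of the critical field. Set
\begin{equation*}
k:=\sqrt2\kappa,\quad \sigma:=1-k,\quad \beta:=\frac{\sqrt2b}\kappa,\quad \delta:=1-\beta,\quad t:=kT,\quad \ell:=kL,\quad \tau:=\min\{t,1\}.
\end{equation*}
If there are $N$ flux quanta per period, that is $bL^2=2\pi N$, then the flux in these units is $F:=\beta\ell^2=4\pi kN$. For $\beta\le1/2$ we define
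\begin{equation}\label{eq:weak}
\begin{aligned}
\gf&:=\begin{cases}\beta\sqrt\tau&\text{if }t\ge k^2,\\[2pt]
\dfrac{\beta t}k\log\Big(2+\min\Big\{\dfrac{k^2}t,\dfrac k\beta\Big\}\Big)&\text{if }t<k^2,\end{cases}\\
\gb&:=\min\{\sigma\beta t,\ \beta\sigma^{4/7}t^{3/7},\ \beta^{2/3}\sigma^{2/3}t^{1/3}\},\\
\gp&:=\frac{\sigma t}{\ell^2}\Big(\sqrt F+\frac1\alpha\Big),\qquad\text{where }\alpha:=\log\Big(2+\frac{\sqrt\tau}F\Big).
\end{aligned}
\end{equation}
For $1/2<\beta<1$ we define, with $\lambda:=|\log\delta|$,
\begin{equation}\label{eq:strong}
\gf:=\delta^2,\qquad \gb:=\min\{\sigma\delta t,\ \delta\sigma^{2/3}t^{1/3}\lambda^{1/3}\},\qquad \gp:=\sigma t\min\{\delta,\sqrt\delta/\ell\}.
\end{equation}
The indices refer to the faces of the slab, to branching, and to the finite period.

\begin{theorem}\label{th:main}
Let $0<\kappa\le1/\sqrt2$, $0<b<\kappa/\sqrt2$, $T>0$ and $L>0$, with $bL^2\in2\pi\N$. Then
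\begin{equation*}
\inf\EGL-(\sqrt2\kappa b-b^2)L^2T\ \sim\ \kappa L^2g,\qquad g:=\min\{\delta^2t,\ \gf+\gb+\gp\}.
\end{equation*}
The infimum is over admissible pairs, and the implicit constants are universal.
\end{theorem}

For $b\ge\kappa/\sqrt2$ the normal state $u=0$ is a minimizer (see Section \ref{sec:bulk}), so all fields are covered. The term $\delta^2t$ is the energy of the normal state. The remaining terms are realized by the following patterns; in the first four items we let $L\to\infty$.
\begin{itemize}
\item For $T\ls\kappa$ and $b\ls\kappa^2$ the energy per unit area is $bT\log(2+\min\{\kappa/T,\kappa^2/b\})$. The flux is carried by Pearl vortices with one quantum each.
\item For $\kappa\ls T\ls1/\kappa$ and $\beta\ls\sqrt{\kappa T}$, $\beta\le1/2$, it is $b\sqrt{\kappa T}$. The flux passes through straight holes with about $\sqrt{T/\kappa}$ quanta each.
\item For $\kappa T\gs1$ and $\beta\le1/2$ it is $b+\min\{b\sigma^{4/7}(\kappa T)^{3/7},(\sigma\kappa b)^{2/3}T^{1/3}\}$. This extends \eqref{eq:COS} up to the self-dual point $\sigma=0$, where the energy stays bounded as $T\to\infty$.
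\item Close to the critical field the normal state competes with an Abrikosov lattice, for which $g=\delta^2+\sigma\delta t$, and with branched superconducting needles. The logarithm in \eqref{eq:strong} is known from the sharp-interface model \cite{CKO,CCKO}.
\item The term $\gp$ is the cost of one tube or one needle per period. In the range of \eqref{eq:COS} it is dominated by $\gb$ precisely when
\[
L\gs\max\{T^{2/3}(\kappa b)^{-1/6},\,T^{4/7}\kappa^{1/14}b^{-1/2}\}.
\]
The arXiv version of \cite{COS} prints this condition with a minimum. Its proof uses the maximum, and Theorem \ref{th:main} shows that the maximum is needed.
\end{itemize}
The theorem concerns only the order of magnitude of the energy. These patterns describe our test configurations, and we make no claim on the shape of minimizers.

From \cite{COS} we take the algebraic separation of the bulk energy. From \cite{CCKO,COS} we take the strategy for the lower bound by $\gb$, which compares the field on a good section with the field outside the sample. Since the Meissner estimates of \cite{COS} degenerate as $\sigma\to0$, we transport the vorticity in place of the magnetic field. The bound by $\gf$ requires a logarithmic estimate for vortices. We obtain it from a resolvent regularization, in place of the ball construction of \cite{Jer,San}.

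The main difficulty lies in the upper bound for small $\sigma$. A profile with an error of order one per unit area of wall is then too expensive. We therefore solve the self-dual equations \cite{JT,Bra} exactly on each section, and let the solution vary with the height, as in the moduli space approximation of Manton and Samols \cite{Man,Sam}. The work consists in estimating the wall energy and the kinetic energy of such a family, uniformly in the number of vortices.

Section \ref{sec:pre} contains the rescaling and two estimates in the plane. The lower bound is proved in Section \ref{sec:low} and the upper bound in Section \ref{sec:up}.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation}
We write $a\ls a'$ if $a\le Ca'$ with a universal constant $C$, and $a\sim a'$ if also $a'\ls a$. A prime on a vector denotes its horizontal part. We write $z=x_3$, and a dot for $\partial_z$. Further, $\nabla^\perp:=(-\partial_2,\partial_1)$, $U(x,R)$ is a disc in the plane, $\dirac_x$ is a Dirac mass, and $\Delta$ is the horizontal Laplacian.

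Let $Q:=\R^2/\ell\Z^2$. We denote by $\av\cdot$ the average over $Q$ and set $\|\psi\|^2:=\av{|\psi|^2}$. In terms of Fourier coefficients, $\|\psi\|_{\pm1/2}^2:=\sum_{\xi\ne0}|\xi|^{\pm1}|\hat\psi(\xi)|^2$. The norms of $L^q(Q)$ and $H^1(Q)$ are not normalized.

The value $1/2$ which separates \eqref{eq:weak} from \eqref{eq:strong} is immaterial. If $\beta,\delta\ge\beta_0>0$, both sets of formulas give
\begin{equation}\label{eq:middle}
g\sim\min\{t,\ 1+\sigma^{2/3}t^{1/3}+\sigma t/\ell\},
\end{equation}
with constants depending on $\beta_0$. Indeed, if $t\le1$ then $\gf\gs t$. If $\ell\le1$ then $k\le1/4\pi$ and $\gp\gs t$. If $t,\ell\ge1$ then $\gf\sim1$ and $\gp\sim\sigma t/\ell$, and $\sigma^{2/3}t^{1/3}$ is the smallest of the monomials in $\gb$, up to constants, as soon as it exceeds $1$.

\subsection{Separating the bulk energy}\label{sec:bulk}
We multiply lengths by $k$, divide $A$ by $k$, and keep the names $u$, $A$. From now on
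\begin{gather*}
H:=2k\nabla\times A,\qquad \rho:=|u|^2,\qquad r:=H_3-(1-\rho),\qquad \bar B:=\beta/2k,\\
\D_Au:=\nabla_{A,1}u+i\nabla_{A,2}u,\qquad j:=\Im(\bar u\nabla_Au),\qquad J:=\Im(\overline{\nabla_Au}\times\nabla_Au).
\end{gather*}
Truncating $|u|$ at $1$ does not increase the energy, so we always assume $\rho\le1$. Since $\Div H=0$ and the energy is finite, $\av{H_3}=\beta$ on almost every section. Statements about sections are always meant for almost every $z$.

Direct computation gives Bogomol'nyi's identities (cf.\ \cite[Section 2]{COS})
\begin{equation}\label{eq:bog}
\nabla\times j=J-\rho\nabla\times A,\qquad|\nabla_A'u|^2=|\D_Au|^2+J_3,\qquad\nabla\rho\times j=\rho J .
\end{equation}
Also $|J_3|\le|\nabla'_Au|^2$ and $|J'|\le2|\nabla_A'u||\nabla_{A,3}u|$. If $f$ is smooth and $f(0)=0$, then averaging the third component of the curl of $f(\rho)j/\rho$ over a section yields
\begin{equation}\label{eq:meissner}
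\av{f(\rho)H_3}=2k\av{f'(\rho)J_3}.
\end{equation}
We introduce
\begin{align*}
W(z)&:=\av{4|\nabla_A'u|^2+(1-\rho)^2+H_3^2},\\
e(z)&:=\av{4\sigma|\nabla_A'u|^2+4k|\D_Au|^2+r^2+4|\nabla_{A,3}u|^2+|H'|^2},\\
G&:=\int_0^te\,dz+\int_{\R\setminus(0,t)}\av{|H-\beta e_3|^2}\,dz .
\end{align*}
By \eqref{eq:bog} and \eqref{eq:meissner} with $f(\rho)=\rho$,
\begin{equation}\label{eq:W}
W=2\beta+\av{4\sigma|\nabla_A'u|^2+4k|\D_Au|^2+r^2}\le2\beta+e .
\end{equation}
Consequently $\EGL-(\sqrt2\kappa b-b^2)L^2T=\frac14kL^2G$, and Theorem \ref{th:main} states that $\inf G\sim g$.

The normal state $u=0$, $H=\beta e_3$ has $G=\delta^2t$. Since $\av r=\av\rho-\delta$, it is a minimizer if $\delta\le0$.

\subsection{Two estimates in the plane}
The first estimate is a version of the covering arguments in \cite{CCKO,COS}. We denote by $\chi_R$ the average of $\chi$ over discs of radius $R$.

\begin{lemma}\label{le:cover}
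Let $\chi:Q\to[0,1]$ and $0<R\le\ell/4$ satisfy $\av{\chi(1-\chi)}+R\av{|\nabla\chi|}\le\av\chi/8$. Then there is a set $X\subset Q$ with $\#X\ls\av\chi\ell^2/R^2$ such that $\av{\chi\one_{\{\dist(\cdot,X)>2R\}}}\le\av\chi/4$.
\end{lemma}
\begin{proof}
We have $\av{|\chi-\chi_R|}\le R\av{|\nabla\chi|}$. Hence $\av{\chi\one_{\{\chi_R\le1/2\}}}\le2\av{\chi(1-\chi_R)}\le\av\chi/4$. Let $X$ be a maximal $2R$-separated subset of $\{\chi_R>1/2\}$. The discs $U(x,R)$, $x\in X$, are disjoint, and $\chi$ has integral at least $\pi R^2/2$ on each of them.
\end{proof}

The second estimate says that flux costs a logarithmic energy, unless the field concentrates or the density drops.

\begin{lemma}\label{le:log}
Let $(u,A)\in H^1_{\rm loc}(\R^2)$ be gauge-periodic, $|u|\le1$ and $B:=\curl A$. For every $S\ge2$,
\[
|\av B|\ls\frac{\|\nabla_Au\|^2+\|1-|u|^2\|^2}{\log S}+S^2\|B\|^2 .
\]
\end{lemma}
\begin{proof}
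By approximation we may take the pair smooth. Let $\mathcal L:=-\nabla_A\cdot\nabla_A$, acting on functions with the same gauge-periodicity as $u$, and let $v_s:=(1+s\mathcal L)^{-1}u$. The maximum principle gives $|v_s|\le1$, and the spectral theorem gives $\int_0^\infty\|\mathcal Lv_s\|^2ds=\|\nabla_Au\|^2$. We may thus fix $s\in[S,S^2]$ such that $v:=v_s$ satisfies
\[
s\|\mathcal Lv\|^2\le\|\nabla_Au\|^2/\log S .
\]
Since $|v|\le1$, an integration by parts gives $\av{|\nabla_Av|^4}\ls\av{|\nabla_Av|^2|\nabla_A^2v|}$, and so $\av{|\nabla_Av|^4}\ls\|\nabla_A^2v\|^2$. Two more integrations by parts, together with $[\nabla_{A,1},\nabla_{A,2}]=-iB$, give
\[
\|\nabla_A^2v\|^2\le\|\mathcal Lv\|^2+C\av{|B||\nabla_Av|^2}+\|B\|^2 .
\]
Therefore $\av{|\nabla_Av|^4}^{1/2}\ls\|\mathcal Lv\|+\|B\|$. We apply \eqref{eq:meissner} to $v$ with $f(\rho)=1-(1-\rho)^2$ and obtain
\begin{align*}
|\av B|&\le\av{(1-|v|^2)^2|B|}+2\av{(1-|v|^2)|\nabla_Av|^2}\\
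&\ls s^{-1}\|1-|v|^2\|^2+s\|\mathcal Lv\|^2+s\|B\|^2 .
\end{align*}
Finally, $\|1-|v|^2\|\le\|1-|u|^2\|+2s\|\mathcal Lv\|$, because $u-v=s\mathcal Lv$.
\end{proof}

\section{Lower bound}\label{sec:low}

\begin{theorem}\label{th:low}
Every admissible pair satisfies $G\gs g$.
\end{theorem}

We fix an admissible pair and a sufficiently small universal constant $\beta_0$. By \eqref{eq:middle} we may use the definitions \eqref{eq:weak} for $\beta\le\beta_0$ and \eqref{eq:strong} for $\beta>\beta_0$. It suffices to treat the three terms one at a time, which is done in Propositions \ref{pr:face}, \ref{pr:branch} and \ref{pr:period}. Throughout, $\e$ denotes a small universal constant.

\subsection{Wall energy and equidistribution of the phases}
As in \cite{COS}, the normal phase is represented by $\chi:=(1-\rho)^2$.

\begin{lemma}\label{le:wall}
If $\sigma>0$, then $\av{\chi(1-\chi)}+\av{|\nabla'\chi|}\ls e(z)/\sigma$. If moreover
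\begin{equation}\label{eq:good}
e(z)\le\e\min\{\delta^2,\sigma\beta\delta\},
\end{equation}
then $|\av\chi-\beta|\ls\sqrt\e\,\beta\delta$.
\end{lemma}
\begin{proof}
Let $p:=e(z)/\sigma$, so that $\|\nabla'_Au\|^2+\|r\|^2\ls p$. We write $\rho(1-\rho)^2=\rho(1-\rho)(H_3-r)$ and use \eqref{eq:meissner} and Young's inequality. This gives $\av{\rho(1-\rho)^2}\ls p$. The first claim follows, since $\chi(1-\chi)\le2\rho(1-\rho)^2$ and $|\nabla'\chi|\le4\sqrt\rho(1-\rho)|\nabla_A'u|$.

For $\beta\le1/2$ we use $|\beta-\av\chi|=|\av{\rho H_3}+\av{(1-\rho)r}|\ls p+\sqrt{p\av\chi}$. For $\beta>1/2$ we use $|\av\rho-\delta|\le\|r\|\le\sqrt\e\delta$ and $0\le\av{1-\chi}-\av\rho=\av{\rho(1-\rho)}\ls\sqrt{p\av\rho}$.
\end{proof}

\subsection{Transport and exterior terms}
\begin{lemma}\label{le:transport}
For $\psi\in H^1(Q)$ and $z\in(0,t)$,
\begin{equation}\label{eq:ext}
|\av{(H_3(z)-\beta)\psi}|\le\sqrt G\big(\|\psi\|^{1/2}\|\nabla\psi\|^{1/2}+\sqrt z\,\|\nabla\psi\|\big).
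\end{equation}
If $\psi$ is Lipschitz and $z,z_0\in(0,t)$, then
\begin{equation}\label{eq:transport}
|\av{(H_3(z)-H_3(z_0))\psi}|\ls\|\nabla\psi\|_{L^\infty}\sqrt{(\beta t+G)G}+\|\nabla\psi\|\sqrt{W(z)+W(z_0)} .
\end{equation}
\end{lemma}
\begin{proof}
Extend $\psi$ as a constant in $x_3$ on $(0,z)$, and harmonically to $x_3<0$. Testing $\Div(H-\beta e_3)=0$ with this extension gives \eqref{eq:ext}, because $\|\psi\|_{1/2}^2\le\|\psi\|\|\nabla\psi\|$.

The vorticity $\mu:=H+2k\nabla\times j$ is divergence-free, and $\mu=(1-\rho)H+2kJ$ by \eqref{eq:bog}. Hence $\av{|\mu'|}\ls\sqrt{We}$. Using \eqref{eq:W},
\[
|\av{(\mu_3(z)-\mu_3(z_0))\psi}|\le\|\nabla\psi\|_{L^\infty}\int_0^t\av{|\mu'|}\,dx_3\ls\|\nabla\psi\|_{L^\infty}\sqrt{(\beta t+G)G}.
\]
On each of the two sections, $|\av{(\mu_3-H_3)\psi}|\le2\|j'\|\|\nabla\psi\|\le\sqrt W\|\nabla\psi\|$.
\end{proof}

\subsection{The contribution of the faces}
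\begin{proposition}\label{pr:face}
$G\gs\min\{\delta^2t,\gf\}$.
\end{proposition}
\begin{proof}
We work on a section $z\in(0,\tau)$ with $e(z)\le G/\tau$. By \eqref{eq:ext},
\begin{equation}\label{eq:Hm1}
|\av{(H_3-\beta)\psi}|\ls\sqrt G(\|\psi\|+\|\nabla\psi\|)\qquad\text{for all }\psi\in H^1(Q).
\end{equation}
Let $f_0:=(1-\Delta)^{-1}(H_3-\beta)/2k$ and $f_1:=-\nabla^\perp f_0$. Then
\begin{equation}\label{eq:f01}
\curl(A'-f_1)=\bar B+f_0,\qquad\av{f_0}=0,\qquad\|f_0\|+\|f_1\|\ls\sqrt G/k .
\end{equation}
We also note that if $k\le1/2$, then $|\av{\rho H_3}|\le ke(z)$ by \eqref{eq:meissner}.

\emph{Step 1: $\beta\le\beta_0$.} Lemma \ref{le:log}, applied to $(u,A'-f_1)$, gives
\[
\bar B\ls\frac{4k\bar B+G/\tau}{\log S}+S^2\Big(\bar B^2+\frac G{k^2}\Big).
\]
Thus there are universal constants $S_0$ and $c_0$ such that
\begin{equation}\label{eq:S}
G\gs\bar B\min\{\tau\log S,\,k^2/S^2\}\qquad\text{if }S\ge S_0\text{ and }S^2\bar B\le c_0 .
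\end{equation}
We claim that
\begin{equation}\label{eq:nolog}
G\gs\min\{\tau,\ \beta\tau/k,\ \beta\sqrt\tau\}.
\end{equation}
For $k\ge1/2$ this follows from \eqref{eq:S} with $S=S_0$. For $k\le1/2$ we may assume $G\le\e\tau$, so that $\av{1-\rho}\le\sqrt W\le1/2$. In the identity
\[
\beta=\av{\rho H_3}+\av{(H_3-\beta)(1-\rho)}+\beta\av{1-\rho}
\]
the last term can then be absorbed. By \eqref{eq:Hm1} we get $\beta\ls kG/\tau+\sqrt{G(\beta+G/\tau)}$, which implies \eqref{eq:nolog}.

Let $M:=\min\{k^2/t,k/\beta\}$. The bound \eqref{eq:nolog} proves the proposition if $t\ge k^2$, and also if $t<k^2$ and $M$ is below a large constant. In the remaining case we use \eqref{eq:S} with $S=M^{1/3}$. This is allowed since $S^2\bar B\le M^{-1/3}$, and it gives $G\gs\bar Bt\log M$ since $k^2/S^2\ge tM^{1/3}$.

\emph{Step 2: $\beta>\beta_0$.} Assume $G\le\e^2\delta^2\tau$. We show that this is impossible for small $\e$. We have $\|r\|+\|\D_Au\|\ls\e\delta$, and so $\av\rho\ge\delta/2$. If $k\le1/2$, then \eqref{eq:Hm1} with $\psi=\rho$ gives $\beta\av\rho\ls\e\delta$, a contradiction.

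Let $k\ge1/2$, so that $\bar B\in[\beta_0/2,1]$. By Fubini's theorem there is a unit disc $U\subset\R^2$, which we center at $0$, such that
\[
\int_U\big(|\D_Au|^2+r^2+f_0^2+|f_1|^2\big)dx'\ls\e^2\delta^2 .
\]
By \eqref{eq:f01}, after a change of gauge on $U$ we have $\|A'-A^0\|_{L^2(U)}\ls\e\delta$, where $A^0:=\frac12\bar B(-x_2,x_1)$. Recall that $|u|\le1$ and $\rho-\delta=r-2k(f_0+\curl f_1)$. Hence $\tilde u:=u/\sqrt\delta$ satisfies
\[
\|\D_{A^0}\tilde u\|_{L^2(U)}+\||\tilde u|^2-1\|_{H^{-1}(U)}\ls\e .
\]
Suppose that this occurs along a sequence $\e\to0$. The second term bounds $\tilde u$ in $L^2_{\rm loc}(U)$. The first then bounds it in $H^1_{\rm loc}(U)$, by ellipticity of the Cauchy--Riemann operator. A subsequential limit satisfies $\D_{A^0}\tilde u=0$ and $|\tilde u|=1$, for some $\bar B>0$. This is impossible, because $\D_{A^0}\tilde u=0$ implies $\Delta\log|\tilde u|^2=-2\bar B$ away from the zeros.
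\end{proof}

\subsection{The contribution of branching}
\begin{proposition}\label{pr:branch}
$G\gs\min\{\delta^2t,\gb\}$.
\end{proposition}
\begin{proof}
We may assume $\sigma>0$, and $G>0$ by Proposition \ref{pr:face}. Replacing $\ell$ by an integer multiple changes neither $G$ nor $\gb$. We may therefore assume that $\ell$ is larger than any given multiple of the radii used below. We fix $z\in(0,t)$ with $e(z)\le G/t$.

\emph{Step 1: $\beta\le\beta_0$.} Let $\gamma:=\gb/\beta$. If $t\le1$ or $\gamma\le1$, then $\gb\ls\gf$ and Proposition \ref{pr:face} applies. So let $t,\gamma\ge1$, and assume by contradiction that $G\le\e\beta\gamma$. The definition of $\gb$ gives
\begin{equation}\label{eq:gamma}
\gamma^2\le\sigma^{8/7}t^{6/7}\le\sigma t,\qquad\gamma^{7/2}\le\sigma^2t^{3/2},\qquad\beta\gamma^3\le\sigma^2t .
\end{equation}
Set $R:=M\sigma t/\gamma\ge M$ and $R_1:=R+\sqrt{t\gamma}$, where $M$ is a large constant. If $\e$ is small in terms of $M$, Lemma \ref{le:wall} shows that Lemma \ref{le:cover} applies to $\chi(\cdot,z)$, and that $\av\chi\ge3\beta/4$ and $\av\chi\ls\beta$. With the resulting set $X$, let
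\[
\psi:=\min\{1,(3-\dist(\cdot,X)/R_1)_+\}.
\]
Then
\[
\av{\chi\psi}\ge\frac\beta2,\qquad\|\psi\|^2\le\av\psi\ls\frac{\beta R_1^2}{R^2},\qquad|\nabla\psi|\le\frac1{R_1},\qquad\|\nabla\psi\|^2\ls\frac\beta{R^2}.
\]
Since $H_3\ge\chi+r$, we have $\av{H_3(z)\psi}\ge\beta/2-\sqrt{G/t}\,\|\psi\|$.

To bound the same quantity from above, choose $z_0\in(0,1)$ with $e(z_0)\le G$. We pass from $z$ to $z_0$ by \eqref{eq:transport}, and from $z_0$ to the exterior by \eqref{eq:ext}. Using $G\le\beta t$ and $R_1\ge1$, and dividing by $\beta$, we obtain
\begin{equation}\label{eq:balance}
1\ls\frac{\beta R_1^2}{R^2}+\frac1R+\sqrt{\frac G\beta}\Big(\frac{R_1^2}{R^2t}+\frac{R_1}{R^2}+\frac t{R_1^2}\Big)^{1/2}.
\end{equation}
By \eqref{eq:gamma}, the first term is $\ls\beta_0+M^{-2}$, and each term in the parenthesis is $\ls1/\gamma$. So $1\ls\beta_0+1/M+\sqrt\e$, a contradiction.

\emph{Step 2: $\beta>\beta_0$.} We may assume $G\le\e t\min\{\delta^2,\sigma\beta\delta\}$, so that \eqref{eq:good} holds. Let $R:=c\,\delta\sigma t/G$ with a small constant $c$. If $0\le\psi\le1$, then \eqref{eq:ext} and $\rho-\delta=r-(H_3-\beta)$ give
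\begin{equation}\label{eq:rhopsi}
|\av{(\rho-\delta)\psi}|\ls\sqrt{G/t}+\sqrt{Gt}\,\|\nabla\psi\|\le\sqrt\e\,\delta+\sqrt{Gt}\,\|\nabla\psi\| .
\end{equation}

If $\delta\ge\beta_0$ we take $\psi:=\chi_R$, so that $|\nabla\psi|\ls1/R$. By Lemma \ref{le:wall},
\[
\av{(\delta-\rho)\psi}\ge\av{\chi\chi_R}-\beta\av\chi\ge\delta\av\chi-C(\e+c)\gs1 .
\]
Then \eqref{eq:rhopsi} gives $G^3\gs\sigma^2t$, as required.

If $\delta<\beta_0$ we apply Lemma \ref{le:cover} to $1-\chi$, and use a logarithmic cutoff as in \cite{CCKO}. Let $\psi$ be the function of $\dist(\cdot,X)$ which equals $1$ up to $2R$, vanishes beyond $2R\delta^{-1/4}$, and is affine in the logarithm in between. Since $\#X\ls\delta\ell^2/R^2$,
\[
\av\psi\ls\sqrt\delta,\qquad\|\nabla\psi\|^2\ls\frac\delta{\lambda R^2},\qquad\av{\rho\psi}\ge\frac12\av{(1-\chi)\psi}\ge\frac\delta4 .
\]
Now \eqref{eq:rhopsi} gives $\delta^2\ls Gt\delta/(\lambda R^2)$, that is, $G^3\gs\delta^3\sigma^2t\lambda$.
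\end{proof}

\subsection{The contribution of the period}
\begin{proposition}\label{pr:period}
$G\gs\min\{\delta^2t,\gp\}$.
\end{proposition}
\begin{proof}
Let $\sigma>0$ and $e(z)\le G/t$. Suppose that \eqref{eq:good} holds. By Lemma \ref{le:wall} and the Sobolev--Poincar\'e inequality,
\[
\beta\delta\ls\av\chi(1-\av\chi)-\av{\chi(1-\chi)}=\|\chi-\av\chi\|^2\ls\ell^2\av{|\nabla'\chi|}^2\ls(\ell e(z)/\sigma)^2 .
\]
Thus in all cases $G\gs t\min\{\delta^2,\sigma\beta\delta,\sigma\sqrt{\beta\delta}/\ell\}$. This proves the claim unless $\beta\le\beta_0$ and $F\le F_0$, where $F_0$ is a small constant.

In that case $k\le F$ and $\sqrt F\ls1/\alpha$. We have to show that $y:=\ell^2G/t$ satisfies $y\gs\min\{\ell^2,1/\alpha\}$, and we may assume $y\le\e\min\{\ell^2,1\}$. Then both $W=W(z)$ and $Y:=\ell^2W\le2F+y$ are small. In particular $\av{1-\rho}\le1/4$.

For $q\ge3$ we have $\|\rho-\av\rho\|_{L^q(Q)}\ls\sqrt q\,\|1-\rho\|_{H^1(Q)}$, uniformly in $\ell$. This follows from the Hausdorff--Young and H\"older inequalities, since
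\[
\ell^{-2}\sum_{\xi\in(2\pi/\ell)\Z^2\setminus\{0\}}(1+|\xi|^2)^{-q/(q-2)}\ls q .
\]
The area $S$ of the set $\{\rho<1/2\}\subset Q$ therefore satisfies
\begin{equation}\label{eq:MT}
S\le(CqY)^{q/2}\qquad\text{for all }q\ge3 .
\end{equation}
Fix a smooth $f:[0,1]\to[0,1]$ with $f(0)=1$ and $f=0$ on $[1/2,1]$. By \eqref{eq:meissner} applied to $1-f$,
\[
\int_Qf(\rho)H_3\,dx'\ge F-CkY\ge\tfrac34F .
\]
Hence $F^2\ls SY$, and so $F^2\le S$. Taking $q=\log(1/F)$ in \eqref{eq:MT} gives $Y\gs1/\log(1/F)$. For small $F_0$ it follows that $y\ge Y/2$. This finishes the proof if $F\le\tau$, because then $\alpha\ge\frac12\log(1/F)$.

It remains to consider $t<F$. Since $\beta\int_Qf(\rho)\,dx'\le\beta S\le4FW\le F/4$, the estimate \eqref{eq:ext} with $\psi=f(\rho)$ gives
\[
F\ls\sqrt{ty}\,(SY)^{1/4}+t\sqrt{yY}.
\]
The last term can be absorbed, and we get $S\ge(F/\sqrt t)^4\ge e^{-4\alpha}$. Taking $q=3+\alpha$ in \eqref{eq:MT} gives $2y\ge Y\gs1/\alpha$.
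\end{proof}

\section{Upper bound}\label{sec:up}

\begin{theorem}\label{th:up}
There is an admissible pair with $G\ls g$.
\end{theorem}

In view of the normal state, it suffices to show $\inf G\ls\gf+\gb+\gp$. Let $\delta_0$ be a small universal constant, determined in Section \ref{sec:needles}. By \eqref{eq:middle} we may use \eqref{eq:weak} for $\delta\ge\delta_0$, which is the subject of Sections \ref{sec:straight} and \ref{sec:trees}, and \eqref{eq:strong} for $\delta<\delta_0$.

\subsection{The exterior field and the subdivision of the domain}
We construct gauge-periodic pairs in the slab only. They have $\av{H_3}=\beta$, are independent of $z$ near the faces, and have the same trace $H_3(0)$ on both faces. For such a pair,
\begin{equation}\label{eq:extend}
\inf G\le\int_0^te\,dz+2\|H_3(0)-\beta\|_{-1/2}^2 .
\end{equation}
Indeed, continue $H-\beta e_3$ outside the slab as the gradient of the harmonic function with matching Neumann data. The resulting field is divergence-free, so it has an $H^1_{\rm loc}$ vector potential which is linear plus periodic (cf.\ \cite[Section 4]{COS}). In the slab this potential differs from $A$ by a change of gauge.

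To distribute an arbitrary number of flux quanta we use Hilbert's space-filling curve $\Xi:[0,\ell^2]\to[0,\ell]^2$, which maps $4$-adic intervals onto dyadic squares of the same measure. For every interval $I$, the \emph{cell} $\Xi(I)$ has area $|I|$ and diameter $\ls\sqrt{|I|}$, and it contains a disc of radius $\gs\sqrt{|I|}$. Disjoint intervals give cells which are disjoint up to null sets.

\begin{lemma}\label{le:cells}
Let $C_j$ be disjoint cells of comparable area. Let $h_j$ be supported in $C_j$, with average $\bar h_j$ over $C_j$. Then
\[
\Big\|\sum_j(h_j-\bar h_j\one_{C_j})\Big\|_{-1/2}^2\ls\ell^{-2}\sum_j\|h_j\|_{L^{4/3}}^2 .
\]
\end{lemma}
\begin{proof}
We argue as in \cite[Section 4]{COS}. The cells lie in squares $S_j$ of comparable area, with bounded overlap. If $\Psi$ is the harmonic extension of a test function $\psi$, the trace inequality gives $\|\psi-c_j\|_{L^4(S_j)}\ls\|\nabla\Psi\|_{L^2(S_j\times(-\infty,0))}$ for suitable constants $c_j$. Each summand has mean zero, so the claim follows from H\"older's inequality and duality.
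\end{proof}

We also use the following consequence of the Poincar\'e inequality. A function $f$ with mean zero, supported in a disc of radius $R$, equals $\Div Z$, and also $\curl Z^\perp$, for some $Z$ supported in the same disc with $\|Z\|_{L^2}\ls R\|f\|_{L^2}$.

\subsection{Construction with straight tubes}\label{sec:straight}
\begin{proposition}\label{pr:straight}
If $t\le1$ or $F<2\pi$, then $\inf G\ls\gf+\gp$, with the definitions \eqref{eq:weak}.
\end{proposition}
\begin{proof}
All pairs in this proof are independent of $z$ and have $A_3=0$, so that $e\le W$ by \eqref{eq:W}.

Split the $N$ quanta into groups of comparable sizes $n_j$, and $Q$ into cells $C_j$ of area $4\pi kn_j/\beta$. Choose discs $U(x_j,R_0)\subset C_j$ with $R_0\sim\sqrt{kn_j/\beta}$. Given sets $E_j\subset C_j$, let
\[
H_3:=\sum_j4\pi kn_j|E_j|^{-1}\one_{E_j}.
\]
If $p$ is periodic and $\curl p=2\pi\sum_jn_j\dirac_{x_j}-H_3/2k$, then $A'+p=\nabla\vartheta$, where $e^{i\vartheta}$ is single-valued and gauge-periodic. We take $u=|u|e^{i\vartheta}$, so that $|\nabla_Au|^2=|\nabla|u||^2+|u|^2|p|^2$. If $E_j=U(x_j,R)$, we take for $p$ the sum of the rotationally symmetric solutions supported in the $E_j$. In that case Lemma \ref{le:cells} bounds $\ell^2\|H_3-\beta\|^2_{-1/2}$ by $C\sum_j(kn_j)^2/R$.

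\emph{Case 1: $t<k^2$.} If $\beta\gs k$, then $\gf\gs t$ and the normal state suffices. Otherwise we take $n_j=1$, and may assume $R_0\ge1$. Let $R:=\min\{k^2/t,R_0\}\ge1$ and $|u|:=\min\{1,\dist(\cdot,\{x_j\})\}$.

If $R=k^2/t$ we take $E_j:=U(x_j,R)$. The exterior energy per vortex is then $\ls k^2/R=t$. If $R<k^2/t$ we take $E_j:=C_j$, so that $H_3=\beta$ and there is no exterior energy. In this case the $j$-th summand of $p$ can be chosen supported in $U(x_j,CR)$, as the rotationally symmetric solution for that disc plus a field of $L^2$ norm $\ls1$. These discs have bounded overlap.

In both cases each vortex contributes $\ls1+\log R$ to $\ell^2W$. There are $\beta/4\pi k$ vortices per unit area, so $G\ls\gf$.

\emph{Case 2: $k^2\le t\le1$ and $F\ge2\pi\sqrt t$.} If $\beta\gs\sqrt t$ the normal state suffices. Otherwise we choose $kn_j\sim\sqrt t$, which is possible since $k\le\sqrt t\le2kN$, and may assume $R_0\ge2$. Let $E_j:=U(x_j,1)$, and let $|u|$ grow linearly from $0$ to $1$ between the radii $1$ and $2$. Each tube contributes $\ls t$ to $\ell^2G$, and the tubes have density $\sim\beta/\sqrt t$. So $G\ls\beta\sqrt t$.

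\emph{Case 3: $F<2\pi\sqrt\tau$.} Here $k<1/2$ and $F\ls\sqrt\tau e^{-\alpha}$. If $\ell^2\alpha\le1$, then $\gp\ge t/2$ and the normal state suffices. Otherwise $R_1:=\frac12e^{-\alpha/4}\le\ell/2$. We use a single tube of radius $R:=\frac12e^{-\alpha/2}$ at the center of the period. We let $|u|$ grow from $0$ to $1$ between the radii $R$ and $R_1$, affinely in the logarithm of the radius. Then
\[
\ell^2G\ls t\Big(\frac1\alpha+R_1^2+\frac{F^2}{R^2}\Big)+\frac{F^2}R\ls\frac t\alpha\ls\ell^2\gp .\qedhere
\]
\end{proof}
The line tension $1/\alpha$ in the last case is familiar from the theory of extreme type-I vortices \cite{Yun}.

\subsection{Configurations with self-dual sections}\label{sec:selfdual}
Let $\hk:=\max\{k,1/2\}$. A \emph{holomorphic family} is a smooth gauge-periodic pair $(\phi,A^0)$ in the slab with the following properties: $\D_{A^0}\phi=0$; $\phi$ does not vanish identically on any section; and the field $H^0:=2k\nabla\times A^0$ depends only on $z$, with $H_3^0=\beta$.

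For an example, let $(\phi_1,A_1)$ be the theta function of degree one on $Q$. Thus $\curl A_1=2\pi/\ell^2$, $\D_{A_1}\phi_1=0$, and $\phi_1$ has one simple zero per period, placed at the origin. Given smooth curves $X_\nu:[0,t]\to\R^2$ and positive integers $n_\nu$ with sum $N$, put $\Pi_\nu(x):=x'-X_\nu(z)$ and
\begin{equation}\label{eq:vortexfamily}
\phi:=\prod_\nu(\phi_1\circ\Pi_\nu)^{n_\nu},\qquad A^0:=\sum_\nu n_\nu\Pi_\nu^*A_1 ,
\end{equation}
where $\Pi_\nu^*$ is the pull-back of one-forms. We call $q_\nu:=kn_\nu$ the \emph{charge} of the line $X_\nu$. If $k<1/2$, we only allow families of the form \eqref{eq:vortexfamily} with all $q_\nu\ge1/2$. So in every case the zeros of $\phi$ on a section have charges $q_\nu\ge\hk$. Moreover, with $\eta_0:=2k\nabla_{A^0,3}\phi/\phi$, the function $|\phi|^{2k/\hk}$ is $C^2$ and $|\phi|^{2k/\hk}\eta_0$ is $C^1$.

On each section we solve
\begin{equation}\label{eq:KW}
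\Delta w=\varrho-\delta,\qquad\varrho:=|\phi|^{2k/\hk}e^{w/\hk}.
\end{equation}
We use the theorem of Kazdan and Warner \cite{KW}: on a torus, $\Delta w=Ve^w-c$ has a unique solution if $V\ge0$, $V\not\equiv0$ and $c>0$. The solution minimizes a strictly convex and coercive functional. By the implicit function theorem, $w$ is a $C^2$ function of $z$ with values in $W^{2,p}(Q)$, for every $p<\infty$. The function $h:=\hk\log\varrho$ satisfies the vortex equation \cite{JT,Bra}
\begin{equation}\label{eq:taubes}
\Delta h=\varrho-1+4\pi\sum_\nu q_\nu\dirac_{X_\nu}.
\end{equation}
In particular $\av\varrho=\delta$, and $\varrho\le1$ by the maximum principle.

Following \cite{Sam}, we write $\D:=\partial_1+i\partial_2$ and define the kinetic energy
\begin{equation}\label{eq:K}
\K(z):=\min\big\{\av{\hk^{-1}\varrho|\eta|^2+|\D\eta|^2}:\ \eta=\eta_0+\xi,\ \xi\in H^1(Q;\mathbb C)\big\}.
\end{equation}
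Here $\D\eta$ is computed away from the zeros of $\phi$.

\begin{lemma}\label{le:gradient}
We have $\varrho|\nabla'h|^2\ls1$.
\end{lemma}
\begin{proof}
Consider the unit disc centered at a point where $\varrho>0$, which we take as the origin. Let $\Delta s=\varrho-1$ in the disc, with $s=0$ on the boundary. Then $0\le s\ls1$ and $|\nabla s|\ls1$. The function $y:=(s-h)/\hk$ is nonnegative. It can be written as $y=2\sum_\nu(q_\nu/\hk)y_\nu+y_0$, where $y_0\ge0$ is harmonic and, in complex notation, $y_\nu(x):=\log|(1-\bar X_\nu x)/(x-X_\nu)|$.

At the origin, $|\nabla y_\nu|=2\sinh y_\nu$ and $|\nabla y_0|\le2y_0$. Since $q_\nu/\hk\ge1$ and $\sinh$ is convex on $[0,\infty)$, we get $|\nabla y|\le4\sinh(y/2)\ls\varrho^{-1/2}$ there.
\end{proof}

The next lemma turns a holomorphic family into a test configuration. Part (ii) is used for small $k$.

\begin{lemma}\label{le:pair}
Every holomorphic family determines a gauge-periodic pair $(v,A)$ with $v=\phi e^{w/2k}$ and $H_3=1-\varrho$, with the following properties.
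\begin{enumerate}
\item[(i)] If $k\ge1/2$, its energy on a section satisfies $e\ls\sigma\av{\varrho(1-\varrho)}+\K$.
\item[(ii)] For any $k$, there is a modified pair $(\tilde u,\tilde A)$ such that $\tilde u=0$ on $\{\varrho\le1/2\}$, and $\tilde A=\nabla\arg\tilde u=\nabla\arg\phi$ on $\{\varrho>1/2\}$. Its field $\tilde H$ equals $H$ on $\{\varrho<1/4\}$, and
\[
\av{|\nabla|\tilde u||^2+(\tilde H_3-1+|\tilde u|^2)^2+|\tilde H'|^2}\ls\av{\varrho(1-\varrho)}+\K,\qquad\|\tilde H_3-H_3\|_{-1/2}^2\ls\av{\varrho(1-\varrho)}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Consider any pair with $\D_Av=0$. Away from the zeros, put $h=k\log|v|^2$ and $\eta=2k\nabla_{A,3}v/v$. Then $\Re\eta=\dot h$, and $V:=2k(\nabla\arg v-A)=(\nabla^\perp h,\Im\eta)$. Since $H=-\nabla\times V$,
\begin{equation}\label{eq:Heta}
H_3=-\Delta h,\qquad H_1+iH_2=\D\eta .
\end{equation}
Applied to $(\phi,A^0)$, this shows that $\D\eta_0$ is constant on each section. Hence the minimizer in \eqref{eq:K} is the solution of $\hk\Delta\xi=\varrho(\eta_0+\xi)$, and it is a $C^1$ function of $z$ with values in $W^{2,p}(Q)$. Differentiating \eqref{eq:KW} shows that $\dot w$ solves the real part of this equation, so $\Re\xi=\dot w$. We set
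\[
A:=A^0-\frac1{2k}(\nabla^\perp w,\Im\xi).
\]
Then $\D_Av=0$, and $2k\nabla_{A,3}v/v=\eta$ is the minimizer in \eqref{eq:K}. By \eqref{eq:Heta}, $H_3=1-\varrho$ and $|H'|=|\D\eta|$.

If $k\ge1/2$, then $|v|^2=\varrho$ and $r=0$. Moreover $4|\nabla_{A,3}v|^2=\varrho|\eta|^2/k^2$, and $2k\av{|\nabla_A'v|^2}=\av{\varrho(1-\varrho)}$ by \eqref{eq:bog} and \eqref{eq:meissner}. This proves (i).

For (ii), take smooth cutoffs $\varphi$ and $f$ which rise from $0$ to $1$ in $[1/4,1/2]$ and in $[1/2,3/4]$, respectively. Let $\tilde u:=f(\varrho)v/|v|$ and $\tilde A:=A+\varphi(\varrho)V/2k$. Then
\[
\tilde H=(1-\varphi(\varrho))H+\varphi'(\varrho)\nabla\varrho\times V,\qquad\tilde H_3-H_3=\Div'(\varphi(\varrho)\nabla'h).
\]
On $\{1/4\le\varrho\le3/4\}$, Lemma \ref{le:gradient} gives $|\nabla'\varrho|+|V'|\ls1$, and also $|\dot\varrho|+|V_3|\ls|\eta|$. Outside this set, $\tilde H_3-1+|\tilde u|^2$ equals $-\varrho$ for small $\varrho$ and $0$ for large $\varrho$. This gives the first estimate.

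Multiplying \eqref{eq:taubes} by $\varrho^m$ and integrating yields
\begin{equation}\label{eq:moments}
\hk\av{\varrho^m(1-\varrho)}=m\av{\varrho^m|\nabla'h|^2},\qquad m=1,2 .
\end{equation}
The second estimate follows from $\|\tilde H_3-H_3\|_{-1/2}^2\le\|\tilde H_3-H_3\|\,\|\varphi(\varrho)\nabla'h\|$, from $|\tilde H_3-H_3|\ls\varrho(1-\varrho)$, and from \eqref{eq:moments} with $m=1$.
\end{proof}

It remains to see that the wall energy $\av{\varrho(1-\varrho)}$ behaves like a perimeter. We differentiate the equation, as one does for $BV$ estimates in the obstacle problem \cite{BK}. Let
\[
\omega:=\varrho(1-\varrho)^2+\varrho^2|\nabla'h|^2,\qquad\Phi(s):=|s|-\log(1+|s|).
\]
By \eqref{eq:moments} with $m=2$ and by Lemma \ref{le:gradient},
\begin{equation}\label{eq:omega}
\av{\varrho(1-\varrho)}\ls\av\omega,\qquad\omega\ls\varrho .
\end{equation}
We have $\Phi''(s)=(1+|s|)^{-2}$ and $s\Phi'(s)=s^2/(1+|s|)$. Away from the zeros, $\hk\Delta\partial_ih=\varrho\,\partial_ih$ and $1+|\partial_ih|\ls\varrho^{-1/2}$ for $i=1,2$. Therefore
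\begin{equation}\label{eq:kato}
\sum_{i=1}^2\Delta\Phi(\partial_ih)=\sum_{i=1}^2\Big[\Phi''(\partial_ih)|\nabla'\partial_ih|^2+\hk^{-1}\varrho\,\partial_ih\,\Phi'(\partial_ih)\Big]\gs\omega .
\end{equation}

\subsection{Construction with vortex trees}\label{sec:trees}
\begin{lemma}\label{le:clusters}
Consider the family \eqref{eq:vortexfamily} at a given height. Suppose that its lines are grouped into clusters with common position $X_\nu$, common velocity $\dot X_\nu$ and total charge $q_\nu$. Then
\[
\ell^2\av{\varrho(1-\varrho)}\ls\sum_\nu\sqrt{q_\nu}.
\]
If the discs $U_\nu:=U(X_\nu,\sqrt{q_\nu})$ have bounded overlap, then also $\ell^2\K\ls\sum_\nu q_\nu|\dot X_\nu|^2$.
\end{lemma}
\begin{proof}
The discs embed in $Q$, since $4\pi q_\nu\le\ell^2$. Put $s:=|x'-X_\nu|$. On $U(X_\nu,2\sqrt{q_\nu})$ we compare $h\le0$ with $q_\nu\log(s^2/4q_\nu)+q_\nu-s^2/4$, using \eqref{eq:taubes}. This gives $\varrho\le(s^2/q_\nu)^{q_\nu/\hk}$, and so
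\begin{equation}\label{eq:core}
\int_{U_\nu}\varrho\,s^{-m}dx'\ls q_\nu^{-m/2},\qquad m=0,1,2 .
\end{equation}
Let $\zeta_\nu$ be a standard cutoff supported in $U_\nu$, equal to $1$ on the concentric disc of half the radius.

Fix $i\in\{1,2\}$ and set $p_\nu:=\zeta_\nu\partial_i(q_\nu\log s^2)$. The function $y:=\partial_ih-\sum_\nu p_\nu$ belongs to $W^{2,p}(Q)$ and solves
\[
\Delta y=\hk^{-1}\varrho y+\sum_\nu f_\nu ,
\]
where $f_\nu:=\hk^{-1}\varrho p_\nu-\Delta p_\nu$, the last Laplacian being computed away from $X_\nu$. By \eqref{eq:core}, $\|f_\nu\|_{L^1}\ls\sqrt{q_\nu}$. We test with $\Phi'(y)$, which is bounded by $1$, and get
\[
\int_Q\big[\Phi''(y)|\nabla y|^2+\hk^{-1}\varrho y\Phi'(y)\big]dx'\ls\sum_\nu\sqrt{q_\nu}.
\]
Outside the discs $y=\partial_ih$, so by \eqref{eq:kato} this controls the integral of $\omega$ there. Inside the discs we use $\omega\ls\varrho$ and \eqref{eq:core}. The first claim now follows from \eqref{eq:omega}.

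In complex notation, $\eta_0+\sum_\nu2q_\nu\dot X_\nu\zeta_\nu/(x'-X_\nu)$ is smooth. So we may insert $\eta=-\sum_\nu2q_\nu\dot X_\nu\zeta_\nu/(x'-X_\nu)$ in \eqref{eq:K}. By \eqref{eq:core}, each summand contributes $\ls q_\nu|\dot X_\nu|^2$ to $\ell^2\K$.
\end{proof}

\begin{proposition}\label{pr:trees}
If $t\ge1$ and $F\ge2\pi$, then $\inf G\ls\beta+\gb+\gp$, with the definitions \eqref{eq:weak}.
\end{proposition}
\begin{proof}
Let $q\in[1,F]$ and $\hat\beta\in[\beta,1]$ be parameters. They will be the charge of one tree, up to a constant, and the density of flux in its crown. The branching geometry is modelled on those of \cite{CKO,COS}.

\emph{Step 1: geometry.} Let $n_0:=\lceil\hk/k\rceil$, so that $n_0\le N$ and $kn_0\sim1$. Choose $I\ge0$ with $4^I\sim q$ and $4^In_0\le N$. Split the $N$ quanta into groups of level $0$, each with between $4^In_0$ and $2\cdot4^In_0$ quanta. Split each group repeatedly into four parts which are as equal as possible. A group $\nu$ of level $i\le I$ then has between $4^{I-i}n_0$ and $2\cdot4^{I-i}n_0$ quanta. Its charge satisfies $q_\nu\sim4^{-i}q$ and $q_\nu\ge\hk$.

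Partition $[0,\ell^2]$ into intervals $I_\nu$ of length $4\pi q_\nu/\beta$, one for each group of level $0$. Let $\hat I_\nu$ be the initial subinterval of $I_\nu$ of length $4\pi q_\nu/\hat\beta$. Subdivide it among the descendants of $\nu$ in proportion to their charges. In this way each group $\nu$ receives an interval $\hat I_\nu$ of length $4\pi q_\nu/\hat\beta$. Let $x_\nu$ be the image under $\Xi$ of its left endpoint.

Put $z_i:=3^{-i}t/2$. For $0\le i<I$, as $z$ decreases from $z_i$ to $z_{i+1}$, each group $\nu$ of level $i+1$ moves along a segment from the point of its parent to $x_\nu$. The motion is smooth, stationary near both ends, and has speed $\ls2^{-i}\sqrt{q/\hat\beta}/z_i$. For $z<z_I$ nothing moves, and for $z>t/2$ we reflect. The groups of level $I$ are the lines of a family \eqref{eq:vortexfamily}. We use the pair from Lemma \ref{le:pair}(i) if $k\ge1/2$, and the one from Lemma \ref{le:pair}(ii) otherwise. In both cases $e\ls\sigma\av{\varrho(1-\varrho)}+\K$.

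\emph{Step 2: interior energy.} In the $i$-th layer the clusters are the groups of level $i+1$. Each stays within distance $C\sqrt{q_\nu/\hat\beta}$ of its own cell $\Xi(\hat I_\nu)$. These cells are disjoint and have area $4\pi q_\nu/\hat\beta$. Since $\hat\beta\le1$, the discs $U(X_\nu,C\sqrt{q_\nu})$ have bounded overlap. Lemma \ref{le:clusters} gives
\begin{equation}\label{eq:treeint}
\int_0^te\,dz\ls\beta\sum_{i=0}^I\Big(\frac{\sigma2^iz_i}{\sqrt q}+\frac{4^{-i}q}{\hat\beta z_i}\Big)\ls\beta\Big(\frac{\sigma t}{\sqrt q}+\frac q{\hat\beta t}\Big).
\end{equation}

\emph{Step 3: exterior energy.} On the face $z=0$ there are $\sim\beta\ell^2$ vortices $x_\nu$, with $q_\nu\sim1$. Let $E_\nu$ be the cell of the initial subinterval of $\hat I_\nu$ of length $4\pi q_\nu$, and $E:=\bigcup_\nu E_\nu$. We claim that $H_3=1-\varrho$ satisfies
\begin{equation}\label{eq:HE}
\|H_3-\one_E\|_{-1/2}^2\ls\beta .
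\end{equation}
Let $\Gamma_\nu$ be the radial function supported in $U_\nu$ with $\Delta\Gamma_\nu=4\pi q_\nu\dirac_{x_\nu}-4\one_{U_\nu}$. Then $\sum_\nu\av{|\Gamma_\nu|}\ls\beta$. The functions $4\one_{U_\nu}-\one_{E_\nu}$ have mean zero, and are supported in discs of radius $\ls1$ with bounded overlap. Their sum is therefore $\Div Z$, with $\|Z\|^2\ls\beta$. For $y:=h-\sum_\nu\Gamma_\nu$, equation \eqref{eq:taubes} becomes
\[
H_3-\one_E=\Div(Z-\nabla y).
\]
Now $h(H_3-\one_E)\le\one_E$, because $h\le0$ and $-h\varrho\le1$. Testing with $y$ gives $\|\nabla y\|^2\le C\beta+\|Z\|\|\nabla y\|$, and so $\|Z-\nabla y\|^2\ls\beta$. Since also $\|H_3-\one_E\|^2\le2\beta$, \eqref{eq:HE} follows by interpolation. By Lemma \ref{le:pair}(ii) and $\av{1-\varrho}=\beta$, the same bound holds for $\tilde H_3$.

We now apply Lemma \ref{le:cells} twice. First we spread $\one_{E_\nu}$ over $\Xi(\hat I_\nu)$, for the groups of level $I$. Then, if $\hat\beta>\beta$, we spread $\hat\beta\one_{\Xi(\hat I_\nu)}$ over $\Xi(I_\nu)$, for the groups of level $0$. The result is
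\begin{equation}\label{eq:treeext}
\|\one_E-\beta\|_{-1/2}^2\ls\beta+\beta\sqrt{\hat\beta q}\,\one_{\hat\beta>\beta}.
\end{equation}

\emph{Step 4: choice of the parameters.} Let $\gamma:=1+\gb/\beta$, and take
\[
q:=\min\big\{F,\max\{1,(\sigma t/\gamma)^2\}\big\},\qquad\hat\beta:=\max\{\beta,q^{1/3}t^{-2/3}\}.
\]
Then $\hat\beta\le1$, since $q\le t^2$. By \eqref{eq:extend} and \eqref{eq:treeint}--\eqref{eq:treeext},
\[
\inf G\ls\beta+\frac{\beta\sigma t}{\sqrt q}+\beta\min\Big\{\frac q{\beta t},\frac{q^{2/3}}{t^{1/3}}\Big\}.
\]
The second term is at most $\beta\gamma+\beta\sigma t/\sqrt F\le\beta\gamma+\gp$. If $q=1$, the minimum is at most $1$. If $q>1$, then $q\le(\sigma t/\gamma)^2$ and $\gamma<\sigma t$. The latter implies that $\gamma\ge\sigma^{4/7}t^{3/7}$ or $\beta\gamma^3\ge\sigma^2t$. In either case the minimum is at most $\gamma$.
\end{proof}

\subsection{Construction near the critical field}\label{sec:needles}
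Let $\delta<\delta_0$. Until the end of the proof of Proposition \ref{pr:needles} we assume $k\ge1/2$, so that $\varrho=|v|^2$ and $\bar B\in[1/4,1]$. We fix $A^0:=\frac12\bar B(-x_2,x_1,0)$. The magnetic translations $\mathcal T_y\phi(x):=e^{i\bar B\,y\times x/2}\phi(x-y)$ of functions on the plane commute with $\D_{A^0}$.

We first need an Abrikosov lattice \cite{Abr} which fits the given period. Write $N=mn-s$, with $m:=\lceil\sqrt N\rceil$, $n:=\lceil N/m\rceil$ and $0\le s<m$. The lattice $\Lambda$ generated by $\frac\ell N(n,-s)$ and $\frac\ell N(-1,m)$ contains $\ell\Z^2$. Its cell has area $\ell^2/N=2\pi/\bar B$ and diameter $\ls1$. Let $\phi^*$ be the theta function of $\Lambda$. Thus $\D_{A^0}\phi^*=0$, and $\phi^*$ is a joint eigenfunction of the $\mathcal T_y$, $y\in\Lambda$. We normalize it by $\max|\phi^*|=1/10$. Local estimates for holomorphic functions give $|\nabla|\phi^*||\ls1$, so $|\phi^*|\gs1$ on a fixed fraction of every cell of $\Lambda$.

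The corresponding solution of \eqref{eq:KW} is $\Lambda$-periodic by uniqueness. It has bounded oscillation, since $|\Delta w|\le1$. As $\av\varrho=\delta$, its density $\varrho^*$ satisfies
\begin{equation}\label{eq:abrikosov}
\varrho^*\ls\delta,\qquad\|\varrho^*-\delta\|_{-1/2}^2\ls\|\varrho^*-\delta\|^2\ls\delta^2 .
\end{equation}

We now connect this state to an array of superconducting needles of cross-section $a_0$. The needles do not split. Instead, as in the sharp-interface constructions of \cite{CKO}, new needles grow at the expense of the old ones.

\begin{proposition}\label{pr:needles}
For $1\le a_0\le\delta\ell^2$ there is a holomorphic family $(\phi,A^0)$, equal to $\phi^*$ near both faces, such that
\begin{equation}\label{eq:needles}
\int_0^t\av{\varrho(1-\varrho)}\,dz\ls\frac{\delta t}{\sqrt{a_0}},\qquad\int_0^t\K\,dz\ls\frac{\delta a_0\lambda}t .
\end{equation}
Each connected component of $\{\varrho>1/2\}\subset\R^2\times(0,t)$ is bounded, and $\arg\phi$ has a single-valued branch on it.
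\end{proposition}
\begin{proof}
Choose $d_0$ with $\ell/d_0\in\N$ and $a_0\le\delta d_0^2<4a_0$. Let $d_i:=2^{-i}d_0$ and $\Lambda_i:=d_i\Z^2$, and let $I$ be such that $1\le\delta d_I^2<4$. For $y\in\Lambda_I$, let $\phi_y$ be a unimodular multiple of $\mathcal T_ye^{-\bar B|x|^2/4}$. Then $\D_{A^0}\phi_y=0$ and
\[
e^{-|x-y|^2/4}\le|\phi_y(x)|\le e^{-|x-y|^2/16}.
\]
The operators $\mathcal T_{\ell e_1}$ and $\mathcal T_{\ell e_2}$ commute. We can therefore choose the multiples so that the sum of the $\phi_y$ over each class modulo $\ell\Z^2$ has the same gauge-periodicity as $\phi^*$. Let $\phi^{(i)}:=\sum_{y\in\Lambda_i}\phi_y$.

The family consists of $I+1$ stages, each of the form $\phi=\phi^{\rm old}+c\,\phi^{\rm new}$.
\begin{itemize}
\item In stage $i\le I$ we have $\phi^{\rm old}=\phi^{(i-1)}$, $\phi^{\rm new}=\phi^{(i)}-\phi^{(i-1)}$ and $c\in[0,1]$. We write $d:=d_i$. The points of $\Lambda_{i-1}$ are called \emph{old}, and the other points of $\Lambda_i$ \emph{new}.
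\item In the last stage we have $\phi^{\rm old}=\phi^{(I)}$, $\phi^{\rm new}=\phi^*$ and $c\in[0,\infty]$. We write $d:=d_I$, and all points of $\Lambda_I$ are old. For $c\ge1$ we divide $\phi$ by $c$ when parametrizing the family; this does not change $v$.
\end{itemize}
In each stage we put $a:=\delta d^2\ge1$ and $\tilde w:=w/2k$. Thus $|v|=|\phi|e^{\tilde w}\le1$ and $\Delta\tilde w\ge-\delta$. Let $c_y:=1$ for old points and $c_y:=c$ for new ones, and set $v_y:=c_y\phi_ye^{\tilde w}$. Since $a\lambda/d^2=\delta\lambda$, we have $a\lambda\ll d^2$ for small $\delta_0$.

\emph{Step 1: localization in stage $i\le I$.} Write $c=e^{-m}$. For $y\in\Lambda_i$ we have $\sum_{y'\ne y}|\phi_{y'}|\ls e^{-d^2/32}|\phi_y|$ on $U(y,d/4)$. Hence, for small $\delta_0$,
\begin{equation}\label{eq:dominate}
|\phi|\ge\tfrac12c_y|\phi_y|\quad\text{on }U(y,d/4),\qquad\text{if $y$ is old or $m\le d^2/64$.}
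\end{equation}
For such $y$, the bound $|v|\le1$ gives $\tilde w\le\log(1/c_y)+Ca$ on $U(y,\sqrt a)$.

For $n\in\{i-1,i\}$, let $\mathcal G_n$ be the $\Lambda_n$-periodic solution of $\Delta\mathcal G_n=\delta d_n^2\sum_{y\in\Lambda_n}\dirac_y-\delta$, normalized so that
\[
\mathcal G_n=\frac{\delta d_n^2}{2\pi}\log\frac{\dist(\cdot,\Lambda_n)}{\sqrt a}+O(a).
\]
Within distance $\sqrt a$ of a new point, $\mathcal G_{i-1}=a\lambda/\pi+O(a)$. Let $m_*:=\min\{m,a\lambda/\pi\}$, define $s\in[0,1]$ by $m_*=sa\lambda/\pi$, and set
\[
\bar w:=s\,\mathcal G_{i-1}+(1-s)\mathcal G_i+Ca .
\]
The poles of $\bar w$ are the old points and, only if $m<a\lambda/\pi$, the new points. For $C$ large, $\tilde w\le\bar w$ on the circles of radius $\sqrt a$ around the poles. Outside these circles $\tilde w-\bar w$ is periodic and subharmonic, hence nonpositive. It follows that, for every $y\in\Lambda_i$ and every $x$,
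\begin{equation}\label{eq:wbound}
\tilde w(x)\le m_*\one_{y\text{ new}}+Ca\log\big(2+|x-y|/\sqrt a\big).
\end{equation}
Indeed, we have just shown this when $y$ is the point of $\Lambda_i$ nearest to $x$. In particular $\tilde w\ls a\lambda$ everywhere, and for all other $y$ the logarithm is $\gs\lambda$.

From \eqref{eq:wbound} we get
\[
|\phi_y(x)|e^{\tilde w(x)}\le\exp\big(m_*\one_{y\text{ new}}+C_1a-|x-y|^2/20\big),
\]
where we may take the universal constant $C_1$ as large as we wish. Put $\Theta_y(x):=e^{-|x-y|^2/40}$, $R:=\sqrt{40C_1a}$ and $m_1:=(C_1+1)a\lambda$. Then
\begin{gather}
|v_y|\le\Theta_y\quad\text{outside }U(y,R),\text{ for all }y,\label{eq:tail}\\
e^{-m_1}|\phi_y|e^{\tilde w}\le\sqrt\delta\,\Theta_y\quad\text{everywhere, for new }y.\label{eq:small}
\end{gather}
We call $y$ \emph{active} if it is old, or if it is new and $m\le m_1$. For small $\delta_0$ we have $16R\le d$, and \eqref{eq:dominate} holds for all active $y$.

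\emph{Step 2: localization in the last stage.} Here $a<4$. For $c\le1$ we have $|\phi|\gs1$ on the discs $U(y,\sqrt a)$, $y\in\Lambda_I$. Comparison with $\mathcal G_I+Ca$ gives \eqref{eq:wbound} and \eqref{eq:tail} as before, and in particular $\tilde w\le C_2\lambda$. With $c_*:=\delta^{C_2+1/2}$ we claim that, for all $c$,
\begin{equation}\label{eq:last}
\max\{c,c_*\}\,e^{\tilde w}\ls\sqrt\delta .
\end{equation}
For $c\le c_*$ this is clear. Let $c>c_*$, and let $x_0$ be a maximum point of $\tilde w$. By Green's formula, the average of $\tilde w(x_0)-\tilde w\ge0$ over $\partial U(x_0,s)$ equals
\[
\frac1{2k}\Big(\frac{\delta s^2}4-\frac1{2\pi}\int_{U(x_0,s)}\varrho\log\frac s{|x-x_0|}\,dx\Big).
\]
Using this for $s\le2d$, we find that the average of $\tilde w(x_0)-\tilde w$ over $U(x_0,d)$ and the integral of $\varrho$ over $U(x_0,d)$ are both $\ls1$.

On the other hand, $|\phi^{(I)}|\ll c_*$ at distance more than $C\sqrt\lambda$ from $\Lambda_I$, and $\lambda\ll d^2$. Hence $|\phi|\gs c$ on a subset of $U(x_0,d)$ of area $\gs d^2$. By Chebyshev's inequality, $\tilde w\ge\tilde w(x_0)-C$ on half of this subset. So $d^2c^2e^{2\tilde w(x_0)}\ls1$, which is \eqref{eq:last}. In particular $\varrho\ls\delta$ for $c\ge1$.

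\emph{Step 3: the phase.} For $C_1$ large and $\delta_0$ small, \eqref{eq:tail}, \eqref{eq:small} and \eqref{eq:last} show that $\varrho>1/2$ can hold only in the discs $U(y,R)$ with $y$ active. They also show that $|v-v_y|\le1/2$ at such points, so that $\Re(\phi/\phi_y)>0$ there. The point $y$ is locally constant on $\{\varrho>1/2\}$, also at the heights where two stages meet. Since $\phi_y$ has a single-valued phase on the plane, the last assertion of the proposition follows.

\emph{Step 4: wall energy.} We claim that in every stage
\begin{equation}\label{eq:needlewall}
\av{\varrho(1-\varrho)}\ls\delta/\sqrt a .
\end{equation}
In the last stage this follows from $\av\varrho=\delta$. Let $i\le I$. Outside the discs $U(y,R)$ with $y$ active, we have $\omega\ls(\sum_y\Theta_y)^2$, which contributes $\ls d^{-2}$ to $\av\omega$.

If $y$ is active, then $h\le0$ and $|\Delta h|\le1$ in $U(y,4R)$, by \eqref{eq:dominate}. If $h\le-R^2$ on all of $U(y,R)$, the integral of $\omega$ over this disc is $\ls1$. Otherwise Harnack's inequality gives $|h|\ls R^2$ on $U(y,3R)$, and so $|\nabla'h|\ls R$ on $U(y,2R)$. We multiply \eqref{eq:kato} by a cutoff $\zeta$ for $U(y,R)$ in $U(y,2R)$, and integrate by parts twice:
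\[
\int_{U(y,R)}\omega\,dx'\ls\int|\Delta\zeta||\nabla'h|\,dx'\ls R .
\]
Thus $\av\omega\ls R/d^2\sim\delta/\sqrt a$, and \eqref{eq:needlewall} follows from \eqref{eq:omega}.

\emph{Step 5: kinetic energy.} Here $\eta_0=2k\dot\phi/\phi$ and $\D\eta_0=0$. For a periodic function $\zeta$, the choice $\xi=2k(\zeta-1)\dot c/c$ in \eqref{eq:K} gives
\begin{equation}\label{eq:Kzeta}
\K\ls(\dot c/c)^2\big\langle e^{2\tilde w}|\zeta c\,\phi^{\rm new}-(1-\zeta)\phi^{\rm old}|^2+|\nabla\zeta|^2\big\rangle .
\end{equation}
We split each stage into at most three parts.

For $c\le e^{-m_1}$, or $c\le c_*$ in the last stage, we take $\zeta=1$. By \eqref{eq:small} or \eqref{eq:last}, $\K\ls\delta\dot\theta^2$, where $\theta\in[0,1]$ is $c$ divided by its largest value in this part.

From there up to $c=1$ we use a logarithmic cutoff $\zeta$. It equals $1$ within distance $\delta^{1/4}d$ of the old points, and $0$ beyond distance $d/4$. It satisfies $\av{|\nabla\zeta|^2}\ls1/(\lambda d^2)$ and $\av{\zeta^2}\ls\lambda^{-2}$. Note that $\delta^{1/4}d\ge\max\{R,\delta^{-1/4}\}$. By \eqref{eq:tail}, and by \eqref{eq:last} in the last stage, the average in \eqref{eq:Kzeta} is $\ls1/(\lambda d^2)$. Since $\log c$ ranges over an interval of length $\ls a\lambda$, we get $\K\ls\delta a\lambda\dot\theta^2$, where $\theta\in[0,1]$ is an affine function of $\log c$.

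For $c\ge1$, which occurs only in the last stage, we take $\zeta=0$. By \eqref{eq:last}, $\K\ls\delta\dot\theta^2$ with $\theta:=1/c$.

Consequently each stage can be traversed smoothly, at rest near the ends of each part, in a layer of any thickness $t'$, with $\int\K\,dz\ls\delta a\lambda/t'$.

\emph{Step 6: conclusion.} With $z_i:=3^{-i}t/2$, we place stage $i$ in $(z_i,z_{i-1})$ for $1\le i\le I+1$. We take $\phi=\phi^*$ for $z<z_{I+1}$, and reflect across $z=t/2$. In stage $i$ we have $a\sim4^{-i}a_0$. The two integrals in \eqref{eq:needles} are therefore bounded by constant multiples of $\delta t\,a_0^{-1/2}\sum_i(2/3)^i$ and $\delta a_0\lambda t^{-1}\sum_i(3/4)^i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:up}]
For $\delta\ge\delta_0$ the result follows from Propositions \ref{pr:straight} and \ref{pr:trees}. Let $\delta<\delta_0$, and set
\[
a_0:=\min\{\delta\ell^2,(\sigma t^2/\lambda)^{2/3}\}.
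\]
If $a_0<1$, then $\gb+\gp\ge\sigma\delta t$. For $k<1/2$ the normal state suffices. For $k\ge1/2$ we use the constant family $\phi^*$, for which Lemma \ref{le:pair}(i) and \eqref{eq:abrikosov} give $G\ls\sigma\delta t+\delta^2$.

If $a_0\ge1$ and $k\ge1/2$, then Proposition \ref{pr:needles}, Lemma \ref{le:pair}(i) and \eqref{eq:abrikosov} give
\begin{equation}\label{eq:final}
\inf G\ls\delta^2+\frac{\sigma\delta t}{\sqrt{a_0}}+\frac{\delta a_0\lambda}t\ls\gf+\gb+\gp .
\end{equation}

Finally let $a_0\ge1$ and $k<1/2$. Then $4\pi kN=\beta\ell^2\ge\beta/\delta$, so $kN\ge1$ and $k':=kN/\lceil kN\rceil\in[1/2,1]$. The quantization condition also holds for $k'$, with the same $\beta$ and $\ell$. We apply Proposition \ref{pr:needles} and Lemma \ref{le:pair}(ii) with $k'$ in place of $k$, and obtain a pair $(\tilde u,\tilde A)$.

Let $A:=(k'/k)\tilde A$, so that $2k\nabla\times A=\tilde H$. On each component of $\{\varrho>1/2\}$ we have $A=\nabla\vartheta$, with the single-valued function $\vartheta:=(k'/k)\arg\phi$. The components are bounded, so the translations by $\ell\Z^2$ permute them freely. We set $u:=|\tilde u|e^{i\vartheta}$ on one component of each orbit, extend by gauge-periodicity, and put $u=0$ elsewhere. The extension is consistent, because $\curl A'$ has flux $2\pi N$ per period.

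Then $|\nabla_Au|=|\nabla|\tilde u||$, and so $e\ls\av{\varrho(1-\varrho)}+\K$ by Lemma \ref{le:pair}(ii). On the faces $\tilde H_3=1-\varrho^*$, since $\varrho^*<1/4$. As $\sigma\ge1/2$, we obtain \eqref{eq:final} again.
\end{proof}

Theorems \ref{th:low} and \ref{th:up}, together with Section \ref{sec:bulk}, prove Theorem \ref{th:main}.

\end{document}
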